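\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sp}{Sp}

\title{Jumping numbers and the multiplicity of a plane curve singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two reduced plane curve singularities with the same spectrum have the
same multiplicity if one of them has a single tangent line, if the smaller
multiplicity is a prime or a power of two, or if certain Jordan blocks are absent
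from the monodromy. The proof rests on a sign theorem for the Fourier coefficients
of the jumping numbers. The question in full generality is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The jumping numbers of a reduced plane curve germ in the interval $(0,1)$, counted
with multiplicities, form the part of its Hodge spectrum below one (see~\cite{B}
and~\cite{ELSV}). For an irreducible germ they determine the topological type, as
J\"arvilehto showed in~\cite{J}. For reducible germs this fails, by examples of
Schrauwen, Steenbrink and Stevens~\cite{SSS} and of Tucker~\cite{T}. Even the
integral Seifert form does not determine the topological type~\cite{DM}. The
question then is whether the spectrum determines at least the multiplicity.

It follows from A'Campo's formula~\cite{A} that the eigenvalues of the monodromy
give the multiplicity when the number of tangent lines is different from two. This
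compares two curves only when neither of them has two tangents. Indeed, a curve
with two tangents can have the same eigenvalues as a curve with one tangent and a
larger multiplicity (see Example~\ref{ex1}). Kerner announced a positive answer for
all curves in~\cite[Corollary 5.1]{K}. His argument relies on the linear
independence of the spectra of certain basic singularities, but these spectra are
linearly dependent (see Example~\ref{ex3}). We know of no proof of the general
statement.

To describe our results, let $C$ and $C'$ be singular reduced germs with the same
spectrum, and let $m\le m'$ be their multiplicities. Our main result,
Theorem~\ref{main}, says that $m=m'$ if either curve has only one tangent line. It
says the same if the monodromy of $C$ has no Jordan block of size two with an
eigenvalue $e^{2\pi i/d}$, where $1<d<m$ and $m/d$ is an odd integer. The latter
condition holds when the monodromy is finite, and it is empty when $m$ is a prime
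or a power of two. In each case the hypothesis concerns only one of the two curves.
We do not settle the remaining case, which is described in Remark~\ref{left}.

Let $h(\alpha)$ be the multiplicity of $\alpha$ as a jumping number, and let $\mu$
be the M\"obius function. The invariants we use are
\begin{equation}\label{TP}
T(k):=\frac{2\pi}{k}\sum_{0<\alpha<1}h(\alpha)\sin 2\pi k\alpha
\quad\text{and}\quad
P(k):=\sum_{l\mid k}\frac{\mu(l)}{l^2}\,T(k/l).
\end{equation}
We show in Proposition~\ref{sign} that $P(k)>0$ for $2\le k<m$. This is a
counterpart of the vanishing of the Lefschetz numbers of the first $m-1$ iterates of
the monodromy. At $k=m$ a negative term appears. To compare it with the positive
terms we attach a mass and an interval of levels to each edge of the dual graph.
The total mass at any level is at most $m$, and the number of edges at any level is
determined by the spectrum. The passage from cotangent sums to series of terms
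$1/(ij)$ is a classical device in the theory of Dedekind sums (see~\cite{RG}
and~\cite{S}).

\section{Preliminaries}

Throughout, $C\subset(\mathbb C^2,0)$ is a reduced curve germ of multiplicity
$m\ge2$. For infinitely near points and Newton polygons we refer to~\cite{C}.

\subsubsection*{Dual graph}

Blow up the origin. Then keep blowing up the points at which the strict transform
of $C$ meets the reduced exceptional divisor with intersection number at least two.
This gives an embedded resolution. Its dual graph $\Gamma$ is a tree with a vertex
$v$ for each component $E_v$ of the total transform, the branches included. We
write $w\sim v$ for adjacent vertices, $\val(v)$ for the valence, and $N_v$ for the
multiplicity of $E_v$ in the total transform.

The \emph{root} $v_0$ comes from the first blowup. Its valence is the number of
tangent lines of $C$, and $N_{v_0}=m$. We have $N_v>m$ for the other exceptional
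vertices and $N_v=1$ for the branches. For an exceptional vertex let $L_v$ be the
log discrepancy, so that $L_{v_0}=2$. Set
$$
Z(k):=\sum_{v\text{ exceptional},\ N_v=k}(\val(v)-2),
\qquad
\kappa:=\max_{v\text{ exceptional}}\frac{N_v}{L_v}\ \ge\ \frac m2 .
$$

\subsubsection*{Jumping numbers and monodromy}

For $0<\alpha<1$ let $h(\alpha)$ be the length of the quotient of multiplier ideals
$\mathcal J((\alpha-\epsilon)C)/\mathcal J(\alpha C)$, where $\epsilon>0$ is small.
By~\cite{B} it is the multiplicity of $\alpha$ in the spectrum, normalized to lie
in $(0,2)$. We use two consequences of~\cite[Theorem 2.1]{SSS}. First,
\begin{equation}\label{h}
h(\alpha)=\sum_{v:\ \alpha N_v\in\Z}\Big(-1+\sum_{w\sim v}\{\alpha N_w\}\Big)
+\#\{\text{edges }vw\mid \alpha N_v,\alpha N_w\in\Z\},
\end{equation}
where the braces in the sum denote the fractional part. Second, let $d\ge2$. Call
an edge a \emph{$d$-edge} if $d$ divides $N_v$ at both of its ends, and call a
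vertex a \emph{$d$-vertex} if all edges at it are $d$-edges. Then the number of
Jordan blocks of size two with eigenvalue $e^{2\pi i/d}$ is the number of $d$-edges
minus the number of $d$-vertices.

If $\alpha$ has denominator $k\ge2$, the eigenvalue $e^{2\pi i\alpha}$ has
multiplicity $h(\alpha)+h(1-\alpha)$. By~\cite{A} this equals $\sum_{k\mid l}Z(l)$.
Hence $h$ determines all the numbers $Z(k)$. If $h\ne0$, which is the case when
$m\ge3$, then the least jumping number is $1/\kappa$. So $h$ determines $\kappa$,
too.

\section{Masses and levels}

Let $Q$ be the set of points of the successive strict transforms of $C$ that lie on
a newly created exceptional curve and on no other. Let $q\in Q$ lie on $E_v$. Write
$b_q$ for the intersection number of the strict transform with $E_v$ at $q$, and
$m_q$ for its multiplicity at $q$. We attach to $q$ a path $\Gamma_q\subset\Gamma$
starting at $v$, and call it a \emph{chain}.

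If $b_q=1$, then $\Gamma_q$ is the edge from $v$ to the branch through $q$. If
$b_q\ge2$, then $\Gamma_q$ is the path from $v$ to the vertex obtained by blowing
up $q$, which we call the \emph{top} of the chain. Blowing up a point of $Q$ adds
an edge, and blowing up a crossing of exceptional curves subdivides one. Therefore
every edge lies on exactly one chain.

Suppose that $b_q\ge2$. Choose coordinates at $q$ such that $E_v=\{x=0\}$, and let
$g=0$ be the strict transform. The vertices $w$ of $\Gamma_q$ are monomial
valuations with coprime weights $(p,p')$ on $(x,y)$ and slopes $s=p'/p\in[0,1]$.
The weights of consecutive vertices have determinant one, and $p\ge2$ at the inner
vertices. We have
\begin{equation}\label{NL}
N_w=p\,t(s),\qquad L_w=p\,(L_v+s),
\end{equation}
where $t(s):=N_v+\min\{i+js\mid x^iy^j\text{ occurs in }g\}$. The function $t$ is
concave, with $t(0)=N_v$ and $t(1)=N_v+m_q$. As the final strict transform avoids
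the crossings, $t$ is linear on the slope interval $[s_0,s_1]$ of each edge $\e$,
say
$$
t(s)=a_\e+b_\e s .
$$
We call $b_\e$ the \emph{mass} of $\e$ and $I_\e:=[t(s_0),t(s_1))$ its interval of
\emph{levels}. If $b_q=1$, we give the two ends the weights $(1,0)$ and $(0,1)$,
and set $a_\e=N_v$, $b_\e=1$ and $I_\e=[N_v,\infty)$. In all cases the linear form
with coefficients $(a_\e,b_\e)$ takes the weight of each end of $\e$ to its
multiplicity. Thus $d_\e:=\gcd(a_\e,b_\e)$ is the greatest common divisor of these
two multiplicities.

The Newton polygon of $g$ shows how the masses behave. The first edge of $\Gamma_q$
has mass $b_q$. At an inner vertex $w$ of weight $(p,p')$ the mass drops by
\begin{equation}\label{drop}
\Delta_w=p\sum_{q'\in Q\cap E_w}b_{q'} .
\end{equation}
The mass of the last edge is the sum of the $b_{q'}$ for $q'\in Q$ on the top.
Finally, $\sum_{q\in Q\cap E_{v_0}}b_q=m$.

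\begin{notation}
The edges \emph{above} $q$ are those of $\Gamma_q$ and, recursively, those above
the points of $Q$ on its inner vertices and its top. Let $M_q(t)$ be the total mass
of the edges above $q$ with $t\in I_\e$. Let $M(t)$ be the total mass, and $\nu(t)$
the number, of all edges with $t\in I_\e$. A chain is \emph{primary} if it starts
at the root or at the top of a primary chain.
\end{notation}

\begin{lem}\label{count}
For $t\ge m$ we have $\nu(t)=2+\sum_{k\le t}Z(k)$. Moreover, $M_q(t)\le b_q$ for
every $q\in Q$, and $M(t)\le m$.
\end{lem}

\begin{proof}
The intervals of a chain starting at $v$ partition $[N_v,N_w)$ if it has a top $w$,
and $[N_v,\infty)$ otherwise. The valence of an exceptional vertex is the number of
chains starting there plus $0$, $1$ or $2$, according as it is the root, a top or
an inner vertex. So $2+\sum_{k\le t}Z(k)$ counts the chains starting at a level at
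most $t$, minus those ending at such a level. This gives the first claim.

The chains starting at a vertex $w$ of $\Gamma_q$ of slope $s>0$, and the edges
above them, have levels at least $N_w\ge t(s)$. By induction their total mass at
any level is at most the mass lost by $\Gamma_q$ at $t(s)$. Hence $M_q\le b_q$, and
so $M\le m$.
\end{proof}

Assume from now on in this section that $C$ has two tangents. Then $Q$ has two
points on $E_{v_0}$. We call the sets of edges above them the two \emph{sides}, and
the corresponding numbers $b_q$ the \emph{masses of the sides}. These masses add up
to $m$.

\begin{lem}\label{jordan}
If $b_\e\ge1$ and $d:=d_\e\ge2$, then the monodromy has a Jordan block of size two
with eigenvalue $e^{2\pi i/d}$.
\end{lem}

\begin{proof}
Both components of $\Gamma\smallsetminus\e$ contain a branch, one because $b_\e>0$
and the other because there are two tangents. Choose such branches $u$ and $u'$.
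Sending a $d$-vertex to its edge towards $u$ is an injection into the set of
$d$-edges. The last $d$-edge on the path from $u$ to $u'$ is not in the image,
because its far end is not a $d$-vertex.
\end{proof}

\begin{lem}\label{heavy}
Let the sides have masses $n_1\le n_2$, and suppose that $\kappa>m/2$. Then there
is a number $t_0>m$ such that each level in $[m,t_0)$ belongs to an edge of mass
greater than $\kappa$, and
$$
2\kappa-m\le\frac{(n_2-n_1)(t_0-m)}{t_0+n_2-n_1}.
$$
In particular, $n_2>\kappa$ and $2\kappa-m<n_2-n_1$.
\end{lem}

\begin{proof}
Take a vertex $w$ with $N_w/L_w=\kappa$ that is closest to the root. By~\eqref{NL},
the ratios at the ends of an edge are values of $(a_\e+b_\e s)/(L_v+s)$. This
function increases exactly when $b_\e$ exceeds its value. So the last edge of the
path from $v_0$ to $w$ has mass greater than $\kappa$.

Masses do not increase along the path. By~\eqref{drop} they would be at least
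halved on leaving a chain at an inner vertex. As $\kappa>m/2$, the path runs in
primary chains, and its masses lie in $(\kappa,n_2]$. Its levels therefore fill an
interval $[m,t_0)$. Along the path $L_v+s$ starts at $2$ and grows by
$ds=dt/b_\e\ge dt/n_2$. Hence $\kappa\le t_0/(2+(t_0-m)/n_2)$, which is the stated
inequality.
\end{proof}

\section{Fourier coefficients}

\begin{lem}\label{fourier}
For every $k\ge1$,
$$
P(k)=-\sum_{\text{edges }vw}\ \sum_{(i,j)}\frac1{ij}
\ -\sum_{v:\,N_v=k}\ \sum_{w\sim v}\frac{N_w}{k},
$$
where $(i,j)$ runs over the pairs of coprime nonzero integers with $iN_v+jN_w=k$.
\end{lem}

\begin{proof}
Write $((z))=\{z\}-1/2$ for $z\notin\Z$ and $((z))=0$ for $z\in\Z$. By~\eqref{h},
$$
h(\alpha)-\sum_{v:\ \alpha N_v\in\Z}\ \sum_{w\sim v}((\alpha N_w))
$$
is invariant under $\alpha\mapsto1-\alpha$, so it contributes nothing to $T(k)$.
Thus an edge whose ends have multiplicities $N,N'$ contributes
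$\frac{2\pi}k(S(N,N')+S(N',N))$, where
$$
S(N,N'):=\sum_{l\bmod N}((lN'/N))\sin(2\pi kl/N).
$$
This vanishes unless $d=\gcd(N,N')$ divides $k$. Suppose that $i_0N+j_0N'=k$.
Eisenstein's formula
$\sum_{l\bmod n}((l/n))\sin(2\pi jl/n)=-\frac12\cot(\pi j/n)$, in which the right
side is read as zero when $n\mid j$, gives
$$
2\pi S(N,N')=-\pi d\cot\frac{\pi j_0d}{N}=-\sum_{iN+jN'=k,\ j\ne0}\frac Nj .
$$
Here the series is summed symmetrically. Since $N/j+N'/i=k/(ij)$, the edge
contributes to $T(k)$ the amount
$$
-\sum_{iN+jN'=k,\ ij\ne0}\frac1{ij}
-\frac{NN'}{k^2}\big(\mathbf 1_{N\mid k}+\mathbf 1_{N'\mid k}\big),
$$
and this series converges absolutely. The M\"obius inversion in~\eqref{TP} retains
the coprime pairs. It also replaces $\mathbf 1_{N\mid k}$ by $\mathbf 1_{N=k}$, and
likewise for $N'$.
\end{proof}

For an edge of positive mass set
$$
\cR_\e(k):=\{r\in\Z\mid a_\e r+b_\e y=k\text{ for some }y\in\Z\text{ coprime to }r\}
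$$
and
$$
K_{\e,k}(t):=\sum_{r\in\cR_\e(k)}\frac1{(rt-k)^2}.
$$

\begin{prop}\label{sign}
If $2\le k<m$, then
\begin{equation}\label{below}
P(k)=\int_m^\infty\sum_{\e:\ t\in I_\e}b_\e K_{\e,k}(t)\,dt>0 .
\end{equation}
At $k=m$ we have $P(m)=-1+\sum_{q\in Q\cap E_{v_0}}\int_m^\infty\phi_q(t)\,dt$,
where
\begin{equation}\label{at}
\phi_q(t):=\sum_{\e\text{ above }q,\ t\in I_\e}b_\e K_{\e,m}(t)-\frac{b_q}{(t-m)^2}.
\end{equation}
\end{prop}

\begin{proof}
Let $2\le k\le m$. An edge of mass zero has $d_\e=a_\e>m$, so it contributes
nothing in Lemma~\ref{fourier}. Let $\e$ have positive mass, and let $u,u'$ be the
weights of its ends, with slopes $s_0<s_1$. Put $(r,y)=iu+ju'$. The coprime
solutions $(i,j)$ then correspond to the elements $r\in\cR_\e(k)$. We have
$b_\e(y-rs)=k-rt(s)$, and
$$
-\frac1{ij}=\frac{s_1-s_0}{(y-rs_0)(y-rs_1)}
=\int_{s_0}^{s_1}\frac{ds}{(y-rs)^2}
=\int_{I_\e}\frac{b_\e\,dt}{(rt-k)^2},
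$$
provided that $rt\ne k$ on the closure of $I_\e$. For the edge of a branch the same
holds with $s_1=\infty$, and there $r\ne0$ because $k\ge2$.

All levels are at least $m$. So for $k<m$ the proviso always holds, and no vertex
has $N_v=k$. This proves the equality in~\eqref{below}. The edge of a branch has
$1\in\cR_\e(k)$, which gives the strict inequality.

For $k=m$ the proviso fails only for $r=1$ on the first edge of a chain $\Gamma_q$
starting at the root. This solution has $j=0$ and does not occur in the series.
Let $I_\e=[m,t_1)$. The far end of $\e$ has a weight $(p,1)$, with $p=0$ for a
branch, so $t_1-m=b_q/p$. Its share of the last sum in Lemma~\ref{fourier} is
$$
-\frac{pm+b_q}m=-\frac{b_q}m-\int_{t_1}^\infty\frac{b_q\,dt}{(t-m)^2}.
$$
On $I_\e$ the term $r=1$ cancels in~\eqref{at}. As $\sum b_q=m$, the formula
follows.
\end{proof}

\section{Estimates for curves with two tangents}

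In this section $C$ has two tangents, so that all masses are less than $m$. We
write $K_\e=K_{\e,m}$ and $\cR_\e=\cR_\e(m)$, and note that $0\notin\cR_\e$.

\begin{notation}
For $t>m$ set $U(t):=(t-m)^{-2}$ and
$$
A(t):=\sum_{r\text{ odd},\ r\ne1}\frac1{(rt-m)^2},\qquad
B(t):=\sum_{r\text{ even},\ r\ne0}\frac1{(rt-m)^2},\qquad R:=A+B .
$$
A hat denotes the integral from $t$ to $\infty$. Put $G:=\widehat U+\widehat R$ and
$\tau:=m/t$.
\end{notation}

The function $\psi(u)=\sum_{j\ne0}(2j+u)^{-2}$ increases on $[0,1]$, and
\begin{equation}\label{psi}
t^2A(t)=\psi(1-\tau),\qquad t^2B(t)=\psi(\tau).
\end{equation}

\begin{lem}\label{num}
The following hold.
\begin{itemize}
\item[i)] $B\le U+A$. For $t\le2m$ we have $A\le B$ and $R\le U/2$, while $B\le A$
for $t\ge2m$.
\item[ii)] $\widehat A(m)=\widehat R(2m)=1/m$ and $\widehat R(m)=2/m$. Moreover,
$\widehat R(t)\le2/t$ on $[m,2m]$.
\item[iii)] The functions $tG(t)$ and $t\widehat B(t)$ decrease. The latter is at
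least $0.858$ for $t\le2m$ and at most $0.89$ for $t\ge3m/2$.
\item[iv)] $\frac m2\int_{3m/2}^{2m}(B-A)\,dt<0.007$.
\end{itemize}
\end{lem}

\begin{proof}
For $B\le U+A$ compare the term $r$ of $B$ with the term $r-\operatorname{sign}r$.
The comparison of $A$ and $B$ follows from~\eqref{psi}. Each term of $R/U$
increases with $t$, and $R/U=\pi^2/4-2<1/2$ at $t=2m$. This proves i).

Integrating termwise gives
$$
m\widehat A=\frac\pi2\tan\frac{\pi\tau}2-\frac\tau{1-\tau},\qquad
m\widehat B=\frac1\tau-\frac\pi2\cot\frac{\pi\tau}2 ,
$$
and hence the values in ii). The function
$t\widehat R=\sum_{r\ne0,1}1/(r(r-\tau))$ is convex in $\tau$ and equals $2$ at
$\tau=1/2$ and $\tau=1$, which completes ii). For iii) observe that
$tG=\sum_{j\ge1}2/(j^2-\tau^2)$ and $t\widehat B=\sum_{j\ge1}2/(4j^2-\tau^2)$. The
latter is $4-\pi$ at $t=2m$ and $9/4-\pi\sqrt3/4$ at $t=3m/2$. The left side of iv)
equals $\frac12(\frac12+\pi-2\pi/\sqrt3)=0.006996\ldots$
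\end{proof}

\begin{lem}\label{kernel}
Let $\e$ have positive mass, and put $\ell=b_\e/d_\e$. Then $K_\e\le U+R$, and
$K_\e=0$ unless $d_\e\mid m$. Suppose that $d_\e\mid m$.
\begin{itemize}
\item[i)] If $\ell\ge2$, then $K_\e\le U+4A/\ell^2$.
\item[ii)] If $\ell=1$ and $m/d_\e$ is even, then $K_\e\le U+A$.
\item[iii)] If $b_\e=1$, then $K_\e=K^1:=\sum_{\gcd(r,m)=1}(rt-m)^{-2}$.
\end{itemize}
\end{lem}

\begin{proof}
The first two claims and iii) are immediate from the definition. In ii) we have
$(a_\e/b_\e)r+y=m/b_\e$, so an even $r$ would make $y$ even.

For i), note that $\cR_\e$ lies in one residue class $r_0$ modulo $\ell$. If
$r_0\equiv0$, then $t^2K_\e\le4\ell^{-2}\psi(2\tau/\ell)$. Therefore
$K_\e\le4B/\ell^2\le U+4A/\ell^2$. Otherwise the distance from $r_0-\tau$ to
$\ell\Z$ is at least $u=1-\tau$. The sum
$\sum_j(j\ell+z)^{-2}=\pi^2\ell^{-2}\sin^{-2}(\pi z/\ell)$ decreases with the
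distance from $z$ to $\ell\Z$. Hence
$t^2K_\e\le u^{-2}+4\ell^{-2}\psi(2u/\ell)$, and~\eqref{psi} gives the claim.
\end{proof}

\begin{lem}\label{side}
Suppose that the two sides have different masses, with greatest common divisor $d$.
Let $q$ define a side of mass $n$. Then, for $m+n\le t^*\le\infty$,
$$
\int_m^{t^*}\phi_q\,dt\le\frac{3.44\,d^2}{m(m+n)}+n\int_{m+n}^{t^*}R\,dt .
$$
\end{lem}

\begin{proof}
By Lemmas~\ref{count} and~\ref{kernel} we always have $\phi_q\le nR$. So we may
take $t^*=m+n$, which is less than $2m$. Below the level $2m$ only primary chains
occur, by~\eqref{NL}.

The edges of $\Gamma_q$ of mass $n$ have $a_\e=m$. Hence $\cR_\e$ consists of
integers $r=1+jn/d$, and the term $r=1$ cancels in $\phi_q$. With $u=d/(m+n)$, the
integral of $\phi_q$ over the levels of these edges in $[m,m+n)$ is at most
$$
\sum_{r}\int_m^{m+n}\frac{n\,dt}{(rt-m)^2}
\le\frac{d^2}{m(m+n)}\sum_{j\ne0}\frac1{j(j+u)},
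$$
where $r=1+jn/d$ and $r\ne0,1$. Since $m\ge3d$, we have $u\le1/4$. The last sum is
$\sum_{j\ge1}2/(j^2-u^2)\le16-4\pi<3.44$. This settles the case $n=1$. For $n\ge2$
it remains to show that the rest of $[m,m+n)$ contributes at most zero.

Consider an edge of $\Gamma_q$ of mass $b$ with $0<b<n$. By concavity of $t(s)$ we
have $0<a_\e-m\le n-b$. If $1\in\cR_\e$, then $b$ divides $a_\e-m$. In this case
$b\le n-b$ and $\phi_q\le bR-(n-b)U$ on $I_\e$. If $1\notin\cR_\e$, then
$\phi_q\le bR-nU$. As $R\le U/2$, in both cases
$$
\phi_q\le-\tfrac12(n-b)U\le-\frac{n-b}{2m_q^2}\quad\text{on }I_\e .
$$
Let $b(s)$ be the mass at slope $s$, and let $b'$ be the mass of the last edge of
$\Gamma_q$. We have $dt=b(s)\,ds$, $b(s)\ge b'$ and $\int_0^1b(s)\,ds=m_q$. So
these edges together contribute at most $-b'(n-m_q)/(2m_q^2)$.

On the remaining interval $[m+m_q,m+n)$ we have $M_q\le b'$. There
$\phi_q\le b'R\le b'/(2m_q^2)$, so this interval contributes at most
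$b'(n-m_q)/(2m_q^2)$.
\end{proof}

\begin{lem}\label{dead}
Let $q$ define a side of mass $n$, and suppose that $M_q(t^*)=0$ for some $t^*>m$.
Then
$$
\int_m^\infty\phi_q\,dt\le\frac{2n}m-\frac34\,nG(t^*).
$$
\end{lem}

\begin{proof}
Let $w$ run over the inner vertices of the primary chains above $q$, and let $t_w$
be the value of $t(s)$ at $w$. The primary chains have total mass
$n-\sum_{t_w\le t}\Delta_w$ at level $t$. Hence $\sum_{t_w\le t^*}\Delta_w=n$.
By~\eqref{NL}, \eqref{drop} and Lemma~\ref{count}, the edges hanging from $w$ have
levels at least $2t_w$, and their total mass at any level is at most $\Delta_w/2$.
Therefore
$$
n-M_q(t)\ge\sum_w\Delta_w\big(\mathbf 1_{t\ge t_w}-\tfrac12\mathbf 1_{t\ge2t_w}\big).
$$
Since $\phi_q\le nR-(n-M_q)(U+R)$, the integral is at most
$$
n\widehat R(m)-\sum_w\Delta_w\big(G(t_w)-\tfrac12G(2t_w)\big).
$$
The claim follows, because $G$ decreases and $G(2t)\le G(t)/2$ by Lemma~\ref{num}.
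\end{proof}

\section{Main result}

\begin{thm}\label{main}
Let $C$ and $C'$ be reduced plane curve germs of multiplicities $2\le m\le m'$.
Suppose that their jumping numbers in $(0,1)$ agree, together with their
multiplicities. Then $m=m'$ in each of the following cases.
\begin{itemize}
\item[a)] One of $C$ and $C'$ has only one tangent line.
\item[b)] The number $m$ is a prime or a power of two.
\item[c)] The monodromy of $C$ has no Jordan block of size two with an eigenvalue
$e^{2\pi i/d}$, where $1<d<m$ and $m/d$ is an odd integer.
\end{itemize}
\end{thm}

\begin{rem}\label{left}
If there are germs with the same spectrum and with $m<m'$, then $C$ has exactly two
tangents and $C'$ has at least two. Moreover, $m$ is composite with an odd prime
factor, and $C$ has a Jordan block of the kind excluded in c). We have not ruled
out such pairs. Example~\ref{ex2} shows where our method stops.
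\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $\delta:=m'-m>0$. The two curves have the same $Z$, $P$ and $\kappa$.
From $C'$ we get
$$
Z(m)=0,\qquad P(m)>0,\qquad\kappa\ge m'/2>m/2 .
$$
The first of these says that $C$ has two tangents. So the previous section applies
to $C$, as does Lemma~\ref{heavy}. In particular, the sides of $C$ have different
masses, and $\delta\le2\kappa-m$ is less than their difference.

\smallskip
\emph{Case a).} Here $C'$ has one tangent. Then $Z(m')=-1$ and $Z(k)=0$ for $k<m'$,
so $\nu(m')=1$ by Lemma~\ref{count}. Thus one side of $C$ has no edge at the level
$m'$. Let its mass be $\alpha m$, and let the other side have mass $\beta m$. Put
$\gamma=\min(\alpha,\beta)$ and $D=|\alpha-\beta|=1-2\gamma$. As $\delta<Dm$ and
$m'<2m$, Lemma~\ref{num} gives
$$
mG(m')\ge\frac1D+1=2+\frac{2\gamma}D .
$$
Apply Lemma~\ref{dead} to the first side. Apply Lemma~\ref{side} to the second,
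with $t^*=\infty$ and $d\le\gamma m$. By Proposition~\ref{sign} and
Lemma~\ref{num}~ii),
\begin{align*}
P(m)&\le-1+2\alpha-\frac34\alpha\Big(2+\frac{2\gamma}D\Big)
+\frac{3.44\gamma^2+2\beta}{1+\beta}\\
&=\frac{3.44\gamma^2-\alpha^2/2}{1+\beta}-\frac{3\alpha\gamma}{2D}.
\end{align*}
If $\alpha<\beta$, then $\gamma=\alpha$ and $2D\le1+\beta$. The right side is then
at most $(2.94-3)\alpha^2/(1+\beta)<0$. If $\alpha>\beta$, then $\gamma=\beta<1/2$
and $D\le\alpha$. The right side is then at most $(3.44/3-3/2)\beta<0$. Both
contradict $P(m)>0$.

\smallskip
Case b) is contained in c). In case c), Lemma~\ref{jordan} shows that no edge of
$C$ of positive mass has $d_\e\ge2$ with $m/d_\e$ an odd integer.

\smallskip
\emph{Case c) with $m$ even.} Lemma~\ref{kernel} now gives $K_\e\le U+A$ for every
edge. Hence $\phi_q\le b_qA$, and
\begin{equation}\label{even}
P(m)\le-1+m\widehat A(m)=0,
\end{equation}
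a contradiction.

\smallskip
\emph{Case c) with $m$ odd.} Let $n_1<n_2$ be the masses of the sides. They are
coprime, since their greatest common divisor is the number $d_\e$ of an edge at the
root and divides $m$. Every edge of mass $b\ge2$ has $d_\e=1$ or $K_\e=0$. So
Lemma~\ref{kernel} gives
\begin{equation}\label{big}
bK_\e\le bU+2A .
\end{equation}
The edges of mass one do not satisfy a bound of this kind. We will cancel them
against those of $C'$.

Let $y(t)$ and $y'(t)$ be the numbers of edges of mass one at the level $t\ge m$
for $C$ and $C'$, respectively. Set $V:=m+y-2\nu$, where $\nu$ refers to $C$. Since
$y+2(\nu-y)\le M\le m$, we have $V\ge0$. Also $y+V\le m$, so $\min(y,V)\le m/2$.

For $t\ge m'$ the two curves have the same $\nu(t)$ by Lemma~\ref{count}. The mass
bound for $C'$ then gives $y'\ge2\nu-m'$. This also holds for $t<m'$, where $\nu=2$
and $m'\ge4$. Hence $y-y'\le V+\delta$.

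Take $t_0$ from Lemma~\ref{heavy}. For $t<t_0$ there is an edge at level $t$ of
mass $b>m'/2$, and so $b\ge(m+3)/2$. In this range $y\le m-b<b-2\le V$. Altogether,
\begin{equation}\label{x}
(y-y')^+\le\min(y,V)+\delta\,\mathbf 1_{t\ge t_0}.
\end{equation}
By Lemma~\ref{kernel}, $(y-y')K^1\le y(U+A)+(y-y')^+B$. Together with~\eqref{big}
and~\eqref{x} this yields
\begin{align*}
\sum_{\e:\ t\in I_\e}b_\e K_\e-mU-y'K^1
&\le(m-V)A+(y-y')^+B\\
&\le mA+\frac m2(B-A)^++\delta B\,\mathbf 1_{t\ge t_0}.
\end{align*}

Put $t^*=m+n_2$, so that $3m/2<t^*<2m$, and put $t_1=\max(t_0,t^*)$.
Formula~\eqref{below} for $C'$ gives $P(m)\ge\int_{t^*}^\infty y'K^1\,dt$. We
subtract this from the formula for $P(m)$ of $C$. On $[t^*,\infty)$ we use the
estimate just obtained and Lemma~\ref{num}~iv). On $[m,t^*]$ we use
Lemma~\ref{side} with $d=1$. The result is
\begin{equation}\label{key}
0\le-1+\sum_{i=1}^2\Big(\frac{3.44}{m(m+n_i)}+n_i\widehat R(m+n_i)\Big)
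-m\widehat B(t^*)+0.007+\delta\widehat B(t_1).
\end{equation}

Suppose that $m\ge7$, and write $D=(n_2-n_1)/m$. By Lemmas~\ref{num}
and~\ref{heavy},
\begin{align*}
\sum_in_i\widehat R(m+n_i)&\le4-\frac{24}{9-D^2}\le\frac43-\frac8{27}D^2,\\
m\widehat B(t^*)&\ge\frac{1.716}{3+D}\ge0.5603-0.1401D,\\
\delta\widehat B(t_1)&\le0.89\,Dm\,\frac{t_1-m}{t_1^2}\le0.2225D,\\
\sum_i\frac{3.44}{m(m+n_i)}&=\frac{10.32}{2m^2+n_1n_2}\le\frac{10.32}{104}<0.1 .
\end{align*}
The second line uses the tangent line at $D=1/2$. The right side of~\eqref{key} is
thus at most $-0.1199+0.3626D-0.2962D^2$. This polynomial has a negative
discriminant, so it is negative, and we have a contradiction.

Recall that $n_2>\kappa\ge(m+1)/2$. This excludes $m=3$. For $m=5$ it forces
$(n_1,n_2)=(1,4)$ and $\delta\le2$. If $\delta=2$, then Lemma~\ref{heavy} gives
$t_0\ge21$. For both values of $\delta$ we therefore have
$\delta\widehat B(t_1)\le\widehat B(9)$ by Lemma~\ref{num}~iii). On the side of
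mass one use $\phi_q\le R$ instead of Lemma~\ref{side}. This replaces the term
$i=1$ in~\eqref{key} by $\widehat R(5)=2/5$. We obtain
$$
0\le-1+\frac25+\frac{3.44}{45}+\frac89-4\cdot\frac{0.858}9+0.007<-0.008,
$$
which is again a contradiction.
\end{proof}

\begin{rem}
The proof of~\eqref{even} does not use $C'$. So if $m$ is even and $C$ satisfies
c), for instance if $m$ is a power of two, then
$$
m=\min\{k\ge2\mid Z(k)\ne0\text{ or }P(k)\le0\}.
$$
\end{rem}

\begin{cor}
Suppose that two complete ideals of finite colength in $\mathbb C\{x,y\}$ have the
same jumping numbers with the same multiplicities. If the smaller of their orders
is a prime or a power of two, then their orders are equal.
\end{cor}

\begin{proof}
Such an ideal has order one exactly when its least jumping number exceeds one. So
we may assume that both orders are at least two. A general element of the ideal
defines a reduced curve whose multiplicity is the order. This curve has the same
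multiplier ideals as the ideal for exponents less than one
(see~\cite[Section 9.2]{L}). Now apply Theorem~\ref{main}.
\end{proof}

\section{Examples}

\begin{exmp}\label{ex1}
Let $C$ be given by $(x^2+y^3)(y^3+x^{10})=0$ and $C'$ by $y(y^5+x^6)=0$. Then
$m=5$ and $m'=6$, and $C'$ has one tangent. For both curves $Z(6)=-1$, $Z(36)=1$,
and all other $Z(k)$ vanish. So both monodromies have the characteristic polynomial
$(t-1)(t^{36}-1)/(t^6-1)$. The cotangent sums in the proof of Lemma~\ref{fourier}
give $P(5)\approx-2.88$ for $C$ and $P(5)\approx0.80$ for $C'$.
\end{exmp}

\begin{exmp}\label{ex2}
The curve $x(y^2-x^4)=0$ has $m=3$, and its jumping numbers in $(0,1)$ are $3/5$
and $4/5$. Hence $P(3)=T(3)-T(1)/9\approx0.31$. So~\eqref{even} can fail for odd
$m$, which is why the proof compares the edges of mass one of the two curves.

Now take
$$
(x^2-y^n)\big((y-x^2)^2-x^n\big)\big((y+x^2)^2-x^n\big)=0,
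$$
where $n$ is large and odd, so that $m=6$. Up to a level that tends to infinity
with $n$, the masses and levels are twice those of the previous curve. By
Proposition~\ref{sign}, $P(6)$ tends to the same positive number as $n\to\infty$.
The excess now comes from edges of mass two with $d_\e=2$, and Lemma~\ref{count}
does not force a curve with the same spectrum to have such edges.
\end{exmp}

\begin{exmp}\label{ex3}
The basic singularities of~\cite{K} are $C_{p,q}:(x^p+y^p)(y^q-x^{2q})=0$.
Formula~\eqref{h} gives the multiplicities of their spectral numbers below one, and
the multiplicity of $1$ is the number of branches minus one:
$$
\begin{array}{c|ccccc}
 &1/2&2/3&3/4&5/6&1\\\hline
C_{2,0}&0&0&0&0&1\\
C_{3,0}&0&1&0&0&2\\
C_{4,0}&1&0&2&0&3\\
C_{0,3}&1&1&0&2&2\\
C_{2,2}&1&1&1&1&3
\end{array}
$$
As the spectrum is symmetric about $1$, it follows that
$$
2\Sp(C_{2,2})+\Sp(C_{2,0})=\Sp(C_{0,3})+\Sp(C_{4,0})+\Sp(C_{3,0}).
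$$
Thus an expansion of a spectrum in basic singularities is not unique. This affects
the argument given for~\cite[Corollary 5.1]{K}, but it is not a counterexample to
its statement.
\end{exmp}

\end{document}
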